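\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\om}{\Omega}
\newcommand{\oc}{{\Omega^c}}
\newcommand{\po}{{\partial\Omega}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\JP}{\mathcal{J}_{\mathrm{P}}}
\newcommand{\JLS}{\mathcal{J}_{\mathrm{LS}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

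\begin{document}

\title{Low-Temperature Asymptotics of the Poincar\'e and log-Sobolev Constants in Every Dimension, for Convex and for \L ojasiewicz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the first-order low-temperature correction to the Poincar\'e and log-Sobolev constants of a Gibbs measure whose potential is minimal on a bounded domain of $\R^n$. The formulas hold for all such convex potentials for which the constants are finite, with no smoothness of the potential or of the domain and no growth condition near the minimizers. They also hold for a class of nonconvex \L ojasiewicz potentials. This extends Ben Nejma's theorem on the Poincar\'e constant, and determines the log-Sobolev asymptotics in dimension $n\ge2$, which that work left open.
\end{abstract}

\section{Introduction}
The log-Sobolev constant $\CLS(\mu)$ and the Poincar\'e constant $\CP(\mu)$ of a probability measure $\mu$ on $\R^n$ are the least constants for which
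\[
\Ent_\mu(h^2):=\int h^2\log\frac{h^2}{\int h^2\dd\mu}\dd\mu\le 2\CLS(\mu)\int|\nabla h|^2\dd\mu,
\qquad
\Var_\mu(h)\le \CP(\mu)\int|\nabla h|^2\dd\mu
\]
for all $h\in C_c^\infty(\R^n)$. One has $\CP\le\CLS$, and the two constants are the relaxation times of the Langevin diffusion in entropy and in variance \cite{BGL}.

The low-temperature problem asks how they behave for $\mu_t=Z_t^{-1}e^{-V/t}$ as $t\to0$. If $V$ has several wells, they blow up exponentially \cite{MS}. Chewi and Stromme \cite{CS} studied the opposite situation, in which $V$ satisfies the Polyak-\L ojasiewicz (P\L) inequality $V-\min V\le C_{PL}|\nabla V|^2$, with optimal constant $C_{PL}$. They proved that $\CLS(\mu_t)\sim2C_{PL}t$ if $V$ is $C^2$, has a single minimizer, and satisfies $\Delta V\lesssim1+|\nabla V|^2$. They also asked whether $\CLS(\mu_t)-\CLS(\mu_0)\sim2C_{PL}t$ when there are many minimizers and $\mu_t\to\mu_0$.

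Ben Nejma \cite{BN} answered this negatively, using potentials $V\ge0$ that vanish exactly on the closure of a bounded domain $\om$. Then $\mu_0$ is the uniform measure on $\om$. Write $\oc=\R^n\setminus\bar\om$ and $d=\dist(\cdot,\om)$, and let $p$ be the nearest-point projection onto $\bar\om$. The growth of $V$ is prescribed in \cite{BN} by
\begin{equation}\label{power}
V(x)=\frac{d(x)^\alpha}{a(p(x))+o(1)}\qquad\text{uniformly as }d(x)\to0^+ .
\end{equation}

\begin{theorem}[Ben Nejma]\label{BNthm}\leavevmode
\begin{enumerate}
\item Let $V$ be convex and $C^1$, and let $\om$ be smooth. Suppose that \eqref{power} holds with a bounded $a\not\equiv0$, and that $V\lesssim d^\beta$ near $\om$ with $\alpha<2\beta$. Then $t^{-1/\alpha}(\CP(\mu_t)-\CP(\mu_0))$ has an explicit finite limit.
\item Let $n=1$. Let $V$ be a P\L{} potential whose restriction to $\R\setminus\om$ is $C^2$ and satisfies $V''\lesssim1+V'^2$. Then $t^{-1/2}(\CLS(\mu_t)-\CLS(\mu_0))$ has an explicit positive limit.
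\end{enumerate}
\end{theorem}

The proof of the second part uses that the log-Sobolev inequality on a segment has no nonconstant extremal function. This fails for general domains, and the case $n\ge2$ is left open in \cite[Remark 1.11]{BN}. We know of no later progress on either part.

\paragraph{Main results.}
We obtain the expansion of both constants in every dimension, in the following setting. Below, $\nu$ is the outer unit normal and $\mathrm d\theta$ is the surface measure on $\po$.

\begin{assumption}\label{ass}
The potential $V\colon\R^n\to[0,\infty)$ is continuous and $\{V=0\}=\bar\om$, where $\om$ is a nonempty bounded connected open set. One of the following conditions holds.
\begin{itemize}
\item[\textup{(C)}] $V$ is convex, and $\om$ is the interior of $\{V=0\}$.
\item[\textup{(N)}] $\om$ is of class $C^2$, $V\in C^2(\oc)$, and \eqref{power} holds with $\alpha>1$ and a continuous $a>0$. Moreover, for some $d_0>0$,
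\begin{align*}
&|\nabla V|\asymp d^{\alpha-1},\quad\Delta V\lesssim d^{\alpha-2}&&\text{on }\{0<d\le d_0\},\\
&d^2\lesssim V\lesssim|\nabla V|^2,\quad\Delta V\lesssim|\nabla V|^2&&\text{on }\{d\ge d_0\}.
\end{align*}
\end{itemize}
\end{assumption}

In case (N), neither $V$ nor $\om$ has to be convex. We define a map $P\colon\oc\to\po$ as follows. In case (C), we place the origin in $\om$ and let $P$ be the radial projection. In case (N), we let $P=p$, which is defined almost everywhere. As in \cite{BN}, we push the exterior mass onto the boundary:
\[
\sigma_t=P_\#\big(\mathbf 1_\oc e^{-V/t}\dd x\big),\qquad m_t=\sigma_t(\po)=Z_t-|\om|\xrightarrow[t\to0]{}0 .
\]
The measure $\sigma_t$ is absolutely continuous with respect to $\mathrm d\theta$. Let $\JP$ be the set of the traces on $\po$ of the functions
\[
f^2-\CP(\mu_0)|\nabla f|^2,
\]
where $f$ is a Neumann eigenfunction of $\om$ for the first nonzero eigenvalue and $\int_\om|\nabla f|^2=1$.

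\begin{theorem}\label{thmP}
Under Assumption \ref{ass}, as $t\to0$,
\[
\CP(\mu_t)=\CP(\mu_0)+\max_{J\in\JP}\int_\po J\dd\sigma_t+o(m_t).
\]
\end{theorem}

Next, consider the traces on $\po$ of the functions
\[
\frac{\frac12(u^2\log u^2-u^2+1)-\CLS(\mu_0)|\nabla u|^2}{\int_\om|\nabla u|^2},
\]
where $u\in H^1(\om)$ is nonnegative and nonconstant, satisfies $\int u^2\dd\mu_0=1$, and attains equality in the log-Sobolev inequality for $\mu_0$. Let $\JLS$ be the set of these traces, to which we add $\JP$ if $\CLS(\mu_0)=\CP(\mu_0)$.

\begin{theorem}\label{thmLS}
Let Assumption \ref{ass} hold. In case \textup{(C)}, suppose also that $V(x)\gtrsim|x|^2$ for large $|x|$. Then $\JLS$ is a nonempty compact subset of $L^\infty(\po)$ and, as $t\to0$,
\[
\CLS(\mu_t)=\CLS(\mu_0)+\max_{J\in\JLS}\int_\po J\dd\sigma_t+o(m_t).
\]
\end{theorem}

\begin{remark}
The growth condition is necessary for $\CLS(\mu_t)$ to be finite. Indeed, finiteness gives $\int e^{\eps|y|^2}\dd\mu_t(y)<\infty$ for some $\eps>0$, by Herbst's argument \cite{BGL}. If $B(0,r)\subset\om$, convexity gives $V\le V(x)/2$ on $B(x/2,r/2)$. Integrating over this ball shows that $V(x)\gtrsim|x|^2$ at infinity.
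\end{remark}

\begin{corollary}\label{cor}
Assume \textup{(N)}. Alternatively, assume \textup{(C)}, that $V\gtrsim d^\alpha$ near $\om$, and that for almost every $\theta\in\po$ the ratio $d(x)^\alpha/V(x)$ has a limit $a(\theta)$ as $x\to\theta$ in $\oc$. Then
\[
\frac{\CP(\mu_t)-\CP(\mu_0)}{t^{1/\alpha}}\xrightarrow[t\to0]{}\Gamma\Big(1+\frac1\alpha\Big)\max_{J\in\JP}\int_\po J\,a^{1/\alpha}\dd\theta .
\]
If $V\gtrsim|x|^2$ at infinity, the same holds with $\CLS$ and $\JLS$.

In particular, let $V\in C^1(\R^n)$ be a nonnegative P\L{} potential that vanishes exactly on the closure of a bounded $C^2$ domain $\om$. Suppose that its restriction to $\R^n\setminus\om$ is $C^2$ up to the boundary and satisfies $\Delta V\lesssim1+|\nabla V|^2$. Then
\begin{equation}\label{PLlimit}
\frac{\CLS(\mu_t)-\CLS(\mu_0)}{\sqrt t}\xrightarrow[t\to0]{}\sqrt{\frac\pi2}\,\max_{J\in\JLS}\int_\po\frac{J}{\sqrt{\partial_\nu^2V}}\dd\theta .
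\end{equation}
\end{corollary}

\begin{remark}
Corollary \ref{cor} contains both parts of Theorem \ref{BNthm}. The two theorems also cover polytopes, nondifferentiable potentials, and potentials with no power-law behavior, such as those equal to $e^{-1/d}$ near $\om$. In Subsection \ref{examples} we evaluate the limit for balls, cubes and simplices. We also show there that, unlike in dimension one, the log-Sobolev and Poincar\'e coefficients can differ, and can be negative. Sets of minimizers with empty interior are not treated here; see \cite{GHS} for bounds in that setting.
\end{remark}

\begin{remark}
Theorem \ref{thmP} is a diffuse analogue of Hadamard's formula for Neumann eigenvalues. Kozlov and Thim \cite{KT,Thim} proved formulas of that type for $C^{1,\gamma}$ and $C^1$ domains, with a remainder that is small compared with the Hausdorff distance, and showed that they fail for general Lipschitz perturbations. For convex bodies, Lamboley and Prunier \cite{LP} bound the change of an eigenvalue by the volume of the perturbation. Here we need a remainder that is small compared with the added mass, even when this mass concentrates near singular boundary points. For Theorem \ref{thmLS} there is a second difficulty, since the extremal functions are not known to be isolated or nondegenerate.
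\end{remark}

\section{Preliminaries on functional inequalities}\label{prelim}
This section fixes the notation and collects the classical tools used below.

\paragraph{Notation.}
We write $w_t=e^{-V/t}$, $U=V/t$ and $q=2+2/n$. The embedding $H^1(\om)\subset L^q(\om)$ is compact. The letters $c,C$ denote positive constants independent of $t$.

A \emph{test function} is a bounded Lipschitz function on $\R^n$. By truncation and mollification, $\CP(\mu_t)$ and $\CLS(\mu_t)$ can be computed on test functions. For $\mu_0$ one can use all of $H^1(\om)$. For a test function $z$ we set
\[
\|z\|_t^2=\int_\om z^2+\int_{\R^n}|\nabla z|^2w_t,\qquad A_0(z)=\int_\oc z^2w_t,\qquad A_1(z)=\int_\oc z^2\,Uw_t .
\]
Estimates such as $A_0(z)\le o(1)\|z\|_t^2$ are always uniform in $z$. When bounding integrals of nonnegative functions of $z$ in this way, we may assume that $z$ has compact support, by a cutoff and Fatou's lemma.

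\paragraph{The Sobolev inequality on convex sets.}
Let $D$ be a convex body of diameter $r$, and let $z_S$ be the mean of $z$ over a set $S\subset D$ of positive measure. By \cite[Lemmas 7.12 and 7.16]{GT},
\begin{equation}\label{sob}
\|z-z_S\|_{L^q(D)}\le C_n\frac{r^n}{|S|}\,r^{1+\frac nq-\frac n2}\|\nabla z\|_{L^2(D)} .
\end{equation}

\paragraph{The Neumann problem.}
The number $1/\CP(\mu_0)$ is the first nonzero Neumann eigenvalue of $\om$. All equations on $\om$ below are understood weakly, with the Neumann condition. By Moser's iteration, a solution of $-\Delta g=Wg$ with $W\in L^{n+1}(\om)$ satisfies
\begin{equation}\label{moser}
\|g\|_\infty\le C(\om,\|W\|_{n+1})\,\|g\|_2 .
\end{equation}
Let $\mathcal N$ be the space of those $f\in H^1(\om)$ that satisfy the Neumann condition and have $\Delta f\in L^\infty(\om)$.

\begin{proposition}\label{reg}
If $\om$ is convex or of class $C^2$, then $\mathcal N\subset H^2(\om)\cap W^{1,\infty}(\om)$, and $\|\nabla f\|_\infty\le C\|\Delta f\|_{n+1}$ for $f\in\mathcal N$. In the $C^2$ case, $\mathcal N\subset C^1(\bar\om)$.
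\end{proposition}

For convex domains, the $H^2$ regularity is \cite[Theorem 3.2.1.3]{Gri} and the gradient bound is due to Maz'ya \cite{Maz}. For $C^2$ domains everything follows from $W^{2,n+1}$ regularity \cite[Chapter 2]{Gri}. In particular, $\nabla f$ has a trace on $\po$, which is tangential and bounded by $\|\nabla f\|_\infty$.

\paragraph{Bochner's formula.}
We need the following localized form, which is obtained by the approximation used in \cite[Section 3.2]{Gri}.

\begin{proposition}\label{bochner}
If $\om$ is convex, $f\in\mathcal N$ and $0\le\phi\in C_c^\infty(\R^n)$, then
\[
\int_\om\phi|\nabla^2f|^2+\langle\nabla^2f\,\nabla f,\nabla\phi\rangle\le\int_\om\phi(\Delta f)^2+\Delta f\,\nabla f\cdot\nabla\phi .
\]
\end{proposition}

\begin{proof}
Suppose first that $\om$ and $f$ are smooth. The field $\nabla^2f\,\nabla f-\Delta f\,\nabla f$ has divergence $|\nabla^2f|^2-(\Delta f)^2$. Its normal component is $-\mathrm{II}(\nabla f,\nabla f)\le0$, where $\mathrm{II}$ is the second fundamental form. The divergence theorem gives the claim.

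In general, take smooth convex domains $\om_k\supset\om$ with $|\om_k\setminus\om|\to0$, and $F_k\in C_c^\infty(\om)$ with $F_k\to f-\Delta f$ in $L^2(\om)$. Let $f_k$ solve the Neumann problem $f_k-\Delta f_k=F_k$ on $\om_k$. The smooth case with $\phi=1$ on $\om_k$ bounds $\|f_k\|_{H^2(\om_k)}$. Any weak limit on $\om$ solves the same problem as $f$, so $f_k\to f$ weakly in $H^2(\om)$ and strongly in $H^1(\om)$. Moreover,
\[
\|f_k\|_{H^1(\om_k)}^2=\int_\om F_kf_k\longrightarrow\|f\|^2_{H^1(\om)} .
\]
Hence the $L^2(\om_k\setminus\om)$ norms of $\nabla f_k$ and of $\Delta f_k=f_k$ tend to $0$. We can therefore pass to the limit, using lower semicontinuity in the first term.
\end{proof}

\section{Low-temperature asymptotics of Poincar\'e constants}
In this section we prove Theorem \ref{thmP}. Most of the work goes into the following proposition, which will also serve for the log-Sobolev constant.

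\begin{proposition}\label{layer}
Under Assumption \ref{ass}, the following hold as $t\to0$.
\begin{enumerate}
\item[\textup{(i)}] $\int_\oc\psi\,w_t=\int_\po\psi\dd\sigma_t+o(m_t)$ for every bounded continuous $\psi$.
\item[\textup{(ii)}] $A_0(z)\le o(1)\|z\|_t^2$ for test functions $z$.
\item[\textup{(iii)}] Every $f\in\mathcal N$ extends to a test function $\bar f$ such that, for test functions $z$,
\[
\int_\oc|\nabla\bar f-(\nabla f)\circ P|^2w_t=o(m_t),\qquad
\Big|\int_\oc\nabla\bar f\cdot\nabla z\,w_t\Big|\le o(\sqrt{m_t})\,\|z\|_t .
\]
\end{enumerate}
\end{proposition}

The last estimate is the main one. The Cauchy-Schwarz inequality gives it with $O(\sqrt{m_t})$, which would allow a perturbation $z$ of size $\sqrt{m_t}$ to change the first-order term. The gain comes from the fact that $\nabla f$ is nearly parallel to the boundary layer.

\subsection{The nonconvex case}

\begin{proof}[Proof of Proposition \ref{layer} under \textup{(N)}]
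Set $\tau=t^{1/\alpha}$. Note that $V\asymp d^\alpha$ on $\{d\le d_0\}$.

\medskip\noindent\textbf{Step 1.} \textit{Laplace's method.}
On a fixed exterior collar of $\po$, write $x=\theta+\tau\rho\,\nu(\theta)$. The Jacobian is $\tau(1+O(\tau\rho))$. The weight $w_t$ is bounded by $e^{-c\rho^\alpha}$ and converges locally uniformly to $e^{-\rho^\alpha/a(\theta)}$. The mass outside any fixed collar is exponentially small. Therefore
\begin{equation}\label{TV}
t^{-1/\alpha}\sigma_t\longrightarrow\Gamma(1+1/\alpha)\,a^{1/\alpha}\dd\theta\quad\text{in total variation}.
\end{equation}
It follows that $m_t\asymp\tau$ and that (i) holds. For fixed $R$, the weight $w_t$ is bounded below on $\{d\le R\tau\}$. Integrating along normals and using the trace inequality, we get
\begin{equation}\label{thin}
\int_{0<d\le R\tau}z^2\le C_R\,\tau\|z\|_t^2 .
\end{equation}

\noindent\textbf{Step 2.} \textit{Proof of \textup{(ii)}.}
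We integrate by parts as in the Lyapunov method \cite{BBCG,CS}. Let $\|z\|_t\le1$. By (N), $\Delta V\le C(1+1/V)|\nabla V|^2$ on $\oc$, that is, $\Delta U\le C(t+1/U)|\nabla U|^2$. Fix $b\ge1$ such that $\Delta U\le\frac12|\nabla U|^2$ on $\{U\ge b\}$ for small $t$, and let $\chi=\min(1,(U-b)_+)$. Integrating $\dv(z^2\chi w_t\nabla U)$ and using Young's inequality gives
\[
\frac14\int z^2\chi|\nabla U|^2w_t\le4\int|\nabla z|^2w_t+\int_{b\le U\le b+1}z^2|\nabla U|^2w_t .
\]
On $\{0<U\le b+1\}$ we have $d\le C\tau$ and $|\nabla U|\le C/\tau$. Hence, by \eqref{thin},
\begin{equation}\label{lyap}
\int z^2|\nabla U|^2w_t\le C/\tau .
\end{equation}
The ratio $U/|\nabla U|^2=tV/|\nabla V|^2$ is at most $Ctd^{2-\alpha}$ for $d\le d_0$, and at most $Ct$ for $d\ge d_0$. On $\{U\ge1\}$ we have $d\ge c\tau$, so there this ratio is at most $C(t+\tau^2)$. Using \eqref{lyap} on $\{U\ge1\}$ and \eqref{thin} on the rest of $\oc$, we obtain
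\begin{equation}\label{AN}
A_0(z)+A_1(z)\le C\big(t^{1/\alpha}+t^{1-1/\alpha}\big).
\end{equation}

\noindent\textbf{Step 3.} \textit{Proof of \textup{(iii)}.}
Let $\bar f\in C^1_c(\R^n)$ be any extension of $f$. The first estimate follows from Step 1 and the continuity of $\nabla\bar f$.

Let $\eta>0$. Since $\nabla f\cdot\nu=0$ and $\nu$ is $C^1$, there is $G\in C^1_c(\po\times(0,\infty);\R^n)$ with $G(\theta,\rho)\cdot\nu(\theta)=0$ and
\[
\int_\po\int_0^\infty\big|\nabla f(\theta)-e^{\rho^\alpha/a(\theta)}G(\theta,\rho)\big|^2e^{-\rho^\alpha/a(\theta)}\dd\rho\dd\theta<\eta^2 .
\]
Set $Y_t=G(p,d/\tau)$. The change of variables of Step 1 gives $\int_\oc|\nabla\bar f-Y_t/w_t|^2w_t\le\eta^2\tau$ for small $t$. The only term of order $1/\tau$ in $\dv Y_t$ is $\tau^{-1}\partial_\rho G\cdot\nabla d$, and it vanishes because $\nabla d=\nu\circ p$. So $|\dv Y_t|\le C_\eta$, and $Y_t$ is compactly supported in $\{0<d\le C_\eta\tau\}$. By \eqref{thin},
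\[
\Big|\int_\oc\nabla\bar f\cdot\nabla z\,w_t\Big|\le\eta\sqrt\tau\,\|z\|_t+\Big|\int z\dv Y_t\Big|\le(\eta\sqrt\tau+C_\eta\tau)\|z\|_t .
\]
As $\eta$ is arbitrary and $m_t\asymp\tau$, this proves (iii).
\end{proof}

\subsection{The convex case}
Assume (C). Let $K=\bar\om$, let $\gamma$ be its gauge, and fix $r_0>0$ with $B(0,r_0)\subset\om$. Then $P(x)=x/\gamma(x)$. In the coordinates $x=\rho\theta$ with $\theta\in\po$,
\begin{equation}\label{polar}
\mathrm dx=\rho^{n-1}(\theta\cdot\nu)\dd\rho\dd\theta,\qquad r_0\le\theta\cdot\nu\le C .
\end{equation}
If $L$ is a convex body with $K\subset L\subset2K$, contracting $L$ towards a point $y\in L$ shows that
\begin{equation}\label{vol}
|L\cap B(y,r)|\ge cr^n\qquad(y\in L,\ r\le1).
\end{equation}

We cannot rely on continuity of $\nabla f$ up to the boundary. We show instead that, at small scales, $\nabla f$ is close to a constant vector along which $K$ is almost translation invariant. Every convex set containing $K$ inherits this invariance. The starting point is a Liouville theorem. Its proof adapts arguments of Li \cite{Li} and of Cheeger, Colding and Minicozzi \cite{CCM} for manifolds with nonnegative Ricci curvature. We write $B_R=B(0,R)$.

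\begin{lemma}\label{liouville}
Let $D$ be open and convex, with $0\in\bar D$ and $|D\cap B_R|\ge cR^n$ for all $R$. Let $u$ be Lipschitz on $D$, with $\nabla^2u\in L^2(D\cap B_R)$ for all $R$. Suppose that
\begin{equation}\label{harm}
\int_D\nabla u\cdot\nabla\phi=0,\qquad\int_D\nabla|\nabla u|^2\cdot\nabla\phi\le0\qquad\text{for all }0\le\phi\in C_c^\infty(\R^n).
\end{equation}
Then $\nabla u$ is a constant vector $e$, and $D+\R e=D$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and bounded on $D$, with $\nabla\psi\in L^2(D\cap B_R)$ for all $R$. Suppose that $\int_D\nabla\psi\cdot\nabla\phi\ge0$ for all $\phi$ as in \eqref{harm}. We claim that
\begin{equation}\label{mean}
R^{-n}\int_{D\cap B_R}(\psi-\inf_D\psi)\xrightarrow[R\to\infty]{}0 .
\end{equation}
We may assume that $\inf\psi=0$. Fix $y\in D$ and let $\Theta_r=\{\omega\in\mathbb S^{n-1}:y+r\omega\in D\}$. Testing with radially nonincreasing functions centered at $y$ shows that $\int_{\Theta_r}\partial_r\psi(y+r\omega)\dd\omega\le0$ for almost every $r$. A ray from $y$ leaves $D$ at most once, and $\psi\ge0$. So, for almost every $\omega$,
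\[
\mathbf 1_{\Theta_r}(\omega)\,\psi(y+r\omega)\le\psi(y)+\int_0^r\mathbf 1_{\Theta_\rho}(\omega)\,\partial_\rho\psi(y+\rho\omega)\dd\rho .
\]
Integrating gives $\int_{D\cap B(y,R)}\psi\le|B_R|\psi(y)$. Since $\psi(y)$ can be arbitrarily small, \eqref{mean} follows.

As $R\to\infty$, the sets $\bar D/R$ decrease to the recession cone of $\bar D$. Its interior $\Sigma$ is nonempty by the volume bound. The functions $(u(R\,\cdot)-u(0))/R$ are harmonic on $\Sigma$ and uniformly Lipschitz. Along a sequence $R_k\to\infty$ they converge in $C^1_{loc}(\Sigma)$ to a harmonic function $u_\infty$. By \eqref{mean} with $\psi=-|\nabla u|^2$, we have $|\nabla u_\infty|\equiv\sup_D|\nabla u|$. Hence $2|\nabla^2u_\infty|^2=\Delta|\nabla u_\infty|^2=0$, and $\nabla u_\infty$ is a constant vector $e$ with $|e|=\sup_D|\nabla u|$.

Rescaling the identity in \eqref{harm} and passing to the limit gives $\int_\Sigma\partial_e\phi=0$ for all $\phi$. Thus $\Sigma$ is invariant under translations along $e$. So $\pm e$ are recession directions, and $D+\R e=D$.

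We can now take difference quotients along $e$ in \eqref{harm}, and obtain $\int_D\nabla\partial_eu\cdot\nabla\phi=0$. By \eqref{mean}, the averages of $\partial_eu$ over $D\cap B_R$ tend to $\inf_D\partial_eu$. Along $R_k$ they tend to $|e|^2$. Hence $e\cdot\nabla u\ge|e|^2$ on $D$. Since $|\nabla u|\le|e|$, we conclude that $\nabla u=e$.
\end{proof}

Fix $f\in\mathcal N$; constants may now depend on $f$. For $k=1,2$, define
\[
S_k\big((1+\rho)\theta\big)=(1-k\rho)\theta\qquad(\theta\in\po,\ 0\le\rho\le\tfrac14).
\]
These maps take values in $K$, are bi-Lipschitz onto their images, and satisfy $3S_1-2S_2=\mathrm{id}$. Let $\bar f$ be a test function equal to $f$ on $K$ and to $3f\circ S_1-2f\circ S_2$ on $\frac54K\setminus K$. This extension rule reproduces affine functions.

\begin{lemma}\label{flat}
For every $\eps>0$ there is $r_\eps>0$ with the following property. For all $x\in K$ and $r\le r_\eps$, there is a vector $e$ with $|e|\le\|\nabla f\|_\infty$ such that
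\begin{enumerate}
\item[\textup{(a)}] $\int_{B(x,r)\setminus K}\big(|\nabla\bar f-e|^2+|(\nabla f)\circ P-e|^2\big)\le\eps^2r^n$;
\item[\textup{(b)}] $|e\cdot\nu_L|\le\eps$ for every convex body $L\supset K$ and every outer unit normal $\nu_L$ of $L$ at a point of $\partial L\cap B(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for some $x_j\in K$ and $r_j\to0$. Set
\[
\om_j=\frac{\om-x_j}{r_j},\qquad f_j(y)=\frac{\bar f(x_j+r_jy)-f(x_j)}{r_j}.
\]
Along a subsequence, $f_j$ converges locally uniformly to a Lipschitz function $u$. By Blaschke's selection theorem and \eqref{vol}, we may also assume that $\bar\om_j$ converges locally to the closure of an open convex set $D$, with $0\in\bar D$ and $|D\cap B_R|\ge cR^n$. Then $\mathbf 1_{\om_j}\to\mathbf 1_D$ almost everywhere, and each compact subset of $D$ lies in $\om_j$ for large $j$.

On $\om_j$ we have $|\nabla f_j|\le\|\nabla f\|_\infty$ and $|\Delta f_j|\le Cr_j$. Proposition \ref{bochner}, applied with the square of a cutoff function, shows that $\|\nabla^2f_j\|_{L^2(\om_j\cap B_R)}\le C_R$. By Rellich's theorem inside $D$ and the gradient bound,
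\[
\mathbf 1_{\om_j}\nabla f_j\to\mathbf 1_D\nabla u\ \text{ strongly},\qquad
\mathbf 1_{\om_j}\nabla^2f_j\rightharpoonup\mathbf 1_D\nabla^2u\ \text{ weakly in }L^2_{loc}(\R^n).
\]
Passing to the limit in the Neumann equation and in Proposition \ref{bochner} gives \eqref{harm}. By Lemma \ref{liouville}, $\nabla u=e$ is constant and $\R e\subset\bar D$. We check that this $e$ satisfies (a) and (b) at $(x,r)=(x_j,r_j)$ for large $j$, which is a contradiction.

The maps $S_1,S_2,P$ send $B(x,r)\setminus K$ into $K\cap B(x,Cr)$. On $B(x,r)\setminus K$,
\[
\nabla\bar f-e=3\,DS_1^{\mathsf T}\big((\nabla f)\circ S_1-e\big)-2\,DS_2^{\mathsf T}\big((\nabla f)\circ S_2-e\big).
\]
For $H=|\nabla f-e|^2\in W^{1,1}(\om)$ and almost every $\theta\in\po$, we also have
\[
H(\theta)\le\int_{1-r}^1\big(r^{-1}H+C|\nabla H|\big)(\rho\theta)\dd\rho .
\]
By these two facts and \eqref{polar}, the integral in (a) is at most
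\[
C\int_{\om\cap B(x,Cr)}\big(|\nabla f-e|^2+r|\nabla f-e||\nabla^2f|\big)
=Cr^n\int_{\om_j\cap B_C}\big(|\nabla f_j-e|^2+|\nabla f_j-e||\nabla^2f_j|\big),
\]
which is $o(r^n)$.

Since $\pm2e/\eps\in\bar D$, the points $x\pm2re/\eps$ lie within distance $r$ of $K\subset L$ for large $j$. If $\nu_L$ is an outer unit normal at $y\in\partial L\cap B(x,r)$, it follows that $\nu_L\cdot(x\pm2re/\eps-y)\le r$. This gives (b).
\end{proof}

\begin{lemma}\label{shell}
Let $\eta>0$. Let $L$ be a convex body with $K\subset L\subset2K$, and set $E=L\setminus K$. If $|E|$ is small enough in terms of $\eta$, $K$ and $f$, then for all test functions $z$,
\[
\int_E|\nabla\bar f-(\nabla f)\circ P|^2\le\eta|E|,\qquad
\Big|\int_E\nabla\bar f\cdot\nabla z\Big|\le\eta|E|^{1/2}\|\nabla z\|_{L^2(L)} .
\]
\end{lemma}

\begin{proof}
Let $\delta,\eps\in(0,1)$, to be chosen at the end. The constants below do not depend on $\delta$, $\eps$ or $L$.

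\medskip\noindent\textbf{Step 1.} \textit{A covering of $E$.}
Let $O$ be the open set where the uncentered Hardy-Littlewood maximal function of $\mathbf 1_E$ exceeds $\delta$. It contains almost all of $E$, and $|O|\le C|E|/\delta$. Take a Whitney decomposition of $O$ into cubes $Q_i$ of side $r_i$ \cite[Chapter VI]{Stein}. It comes with a smooth partition of unity $(\phi_i)$ on $O$, where $\phi_i$ is supported in $\frac98Q_i$ and $|\nabla\phi_i|\le C/r_i$. The cubes $Q_i^*=\frac65Q_i$ have bounded overlap. Each of them lies within distance $Cr_i$ of $\R^n\setminus O$, so
\begin{equation}\label{whitney}
|E\cap Q_i^*|\le C\delta r_i^n,\qquad\sum_ir_i^n\le C|E|/\delta .
\end{equation}
For $|E|$ small, all the $r_i$ satisfy $2\sqrt n\,r_i\le\min(1,r_\eps)$.

Keep only the indices for which $\frac98Q_i$ meets $E$. For these, $|L\cap Q_i^*|\ge cr_i^n$ by \eqref{vol}. If $\delta$ is small, \eqref{whitney} then forces $Q_i^*$ to contain a point $x_i\in K$. Let $e_i$ be the vector given by Lemma \ref{flat} for the ball $B(x_i,2\sqrt n\,r_i)\supset Q_i^*$. Summing (a) over $i$ gives
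\begin{equation}\label{first}
\int_E|\nabla\bar f-(\nabla f)\circ P|^2\le C\eps^2|E|/\delta .
\end{equation}

\noindent\textbf{Step 2.} \textit{Local integration by parts.}
Let $c_i$ be the mean of $z$ on $L\cap Q_i^*$. Set $N_i=\|\nabla z\|_{L^2(L\cap Q_i^*)}$ and $\zeta_i=\phi_i(z-c_i)$. By \eqref{sob} and H\"older's inequality,
\begin{equation}\label{loc}
\|z-c_i\|_{L^q(L\cap Q_i^*)}\le Cr_i^{1+\frac nq-\frac n2}N_i,\qquad\int_L\big(|\zeta_i|+|\nabla\zeta_i|\big)\le Cr_i^{n/2}N_i .
\end{equation}
Write
\[
\int_E\phi_i\nabla\bar f\cdot\nabla z=\int_E\phi_i(\nabla\bar f-e_i)\cdot\nabla z+\int_E\partial_{e_i}\zeta_i-\int_E(z-c_i)\,\partial_{e_i}\phi_i .
\]
We bound the three terms in absolute value. By (a), the first is at most $C\eps r_i^{n/2}N_i$.

The second has the same bound. Indeed, for $L'\in\{K,L\}$ we have $y\cdot\nu_{L'}(y)\ge r_0$ on $\partial L'$, so (b) and \eqref{loc} give
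\[
\Big|\int_{L'}\partial_{e_i}\zeta_i\Big|\le\eps\int_{\partial L'}|\zeta_i|\le\frac\eps{r_0}\int_{L'}\dv\big(|\zeta_i|\,y\big)\dd y\le C\eps r_i^{n/2}N_i .
\]
By H\"older's inequality, \eqref{loc} and \eqref{whitney}, the third term is at most
\[
C|E\cap Q_i^*|^{1-\frac1q}r_i^{\frac nq-\frac n2}N_i\le C\delta^{\frac12-\frac1q}|E\cap Q_i^*|^{1/2}N_i .
\]
We sum over $i$, using the Cauchy-Schwarz inequality, the bounded overlap and \eqref{whitney}:
\[
\Big|\int_E\nabla\bar f\cdot\nabla z\Big|\le C\big(\eps\delta^{-1/2}+\delta^{\frac12-\frac1q}\big)|E|^{1/2}\|\nabla z\|_{L^2(L)} .
\]
In view of this and \eqref{first}, it remains to choose $\delta$ small, and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{layer} under \textup{(C)}]
The convex bodies $K_\ell=\{V\le\ell\}$ decrease to $K$ as $\ell\to0$, and $V$ grows at least linearly at infinity. Since $V$ is locally Lipschitz, $w_t\ge c$ on $(1+t)K$, so $m_t\ge ct$. Hence, for every $\ell_0>0$,
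\begin{equation}\label{tail}
\int e^{-\max(V,\ell_0)/t}\le e^{-\ell_0/2t}Z_{2t}=o(m_t).
\end{equation}
Together with the uniform continuity of $\psi$ near $K$, this gives (i).

To prove (ii), let $\|z\|_t\le1$ and $0<\delta<1$. The field $\xi=x/\max(1,\gamma)$ is bounded and Lipschitz. By convexity, $\xi\cdot\nabla V\ge0$ almost everywhere, and $\xi\cdot\nabla V\ge c_\delta>0$ on $\{\gamma\ge1+\delta\}$. Therefore
\[
\frac{c_\delta}t\int_{\gamma\ge1+\delta}z^2w_t\le\int z^2(\xi\cdot\nabla U)w_t=\int(z^2\dv\xi+2z\,\xi\cdot\nabla z)w_t\le C(1+A_0(z)).
\]
Since $w_t$ is nonincreasing along rays, for $1\le\rho\le1+\delta$ we have
\[
(z^2w_t)(\rho\theta)\le2z(\theta)^2+C\int_1^{2}(|\nabla z|^2w_t)(r\theta)\dd r .
\]
By \eqref{polar} and the trace inequality, $\int_{1<\gamma<1+\delta}z^2w_t\le C\delta$. Thus $A_0(z)\le C\delta+C_\delta t(1+A_0(z))$, and (ii) follows.

To prove (iii), let $\eta>0$. Choose $\ell_0$ so that Lemma \ref{shell} applies to $K_\ell$ for all $\ell\le\ell_0$, and write
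\[
w_t=\int_0^{\ell_0}\mathbf 1_{K_\ell}\,e^{-\ell/t}\frac{\mathrm d\ell}t+e^{-\max(V,\ell_0)/t}.
\]
By Lemma \ref{shell} and the Cauchy-Schwarz inequality in $\ell$, the first summand contributes at most $\eta m_t$ and $\eta\sqrt{m_t}\|z\|_t$ to the two integrals in (iii). By \eqref{tail}, the second contributes $o(m_t)$ and $o(\sqrt{m_t})\|z\|_t$.
\end{proof}

\subsection{The expansion of the Poincar\'e constant}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $C_0=\CP(\mu_0)$, and let $F$ be the eigenspace of the Neumann eigenvalue $1/C_0$. It is finite-dimensional, and it is contained in $\mathcal N$ by \eqref{moser}. So the maximum in the statement is attained. We call it $\Lambda_t$, and note that $\Lambda_t=O(m_t)$.

\medskip\noindent\textbf{Step 1.} \textit{Exterior integrals.}
Choose the extensions of Proposition \ref{layer} on a basis of $F$, and extend $f\mapsto\bar f$ linearly. By that proposition, uniformly over test functions $z$ and over $f\in F$ with $\int_\om|\nabla f|^2\le1$,
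\begin{equation}\label{ext}
\begin{aligned}
\int_\oc(\bar f+z)^2w_t&=\int f^2\dd\sigma_t+o(m_t+\|z\|_t^2),\\
\int_\oc|\nabla(\bar f+z)|^2w_t&=\int|\nabla f|^2\dd\sigma_t+\int_\oc|\nabla z|^2w_t+o(m_t+\|z\|_t^2).
\end{aligned}
\end{equation}

\noindent\textbf{Step 2.} \textit{Upper bound.}
Let $g$ be a test function with $\int_\om g=0$ and $\int|\nabla g|^2w_t=1$. Let $f$ be the $L^2(\om)$-projection of $g$ onto $F$. Set $z=g-\bar f$ and $\beta=\int_\om|\nabla f|^2$. On $\om$, the function $z$ is orthogonal to $F$ and to the constants. The gap to the next eigenvalue gives
\[
\int_\om(g^2-C_0|\nabla g|^2)=\int_\om(z^2-C_0|\nabla z|^2)\le-c\|z\|_{H^1(\om)}^2 .
\]
Together with \eqref{ext}, this shows that for small $t$,
\[
Z_t\Var_{\mu_t}(g)-C_0\le\int(g^2-C_0|\nabla g|^2)w_t\le\beta\Lambda_t+o(m_t)-c\|z\|_t^2 .
\]
Moreover, $1-\beta=\int_\om|\nabla z|^2+\int_\oc|\nabla g|^2w_t$ lies between $0$ and $C(m_t+\|z\|_t^2)$. So the right-hand side above is at most $\Lambda_t+o(m_t)$, uniformly in $g$. Hence $\CP(\mu_t)\le C_0+\Lambda_t+o(m_t)$.

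\medskip\noindent\textbf{Step 3.} \textit{Lower bound.}
Let $f\in F$, with $\int_\om|\nabla f|^2=1$, attain the maximum $\Lambda_t$. Since $\int\bar fw_t=O(m_t)$, \eqref{ext} with $z=0$ gives
\[
\CP(\mu_t)\ge\frac{C_0+\int f^2\dd\sigma_t+o(m_t)}{1+\int|\nabla f|^2\dd\sigma_t+o(m_t)}=C_0+\Lambda_t+o(m_t).\qedhere
\]
\end{proof}

\section{Low-temperature asymptotics of log-Sobolev constants}
We now prove Theorem \ref{thmLS}, whose hypotheses are in force until the end of Subsection \ref{proofLS}. We write $C_0=\CLS(\mu_0)$ and $\Psi(z)=z^2\log(e+z^2)$. Two ingredients must be added to the previous proof. The first is a logarithmic version of Proposition \ref{layer}(ii). The second replaces the projection onto the eigenspace.

\subsection{The entropy outside the minimizing set}

\begin{lemma}\label{logtail}
For every $M$, we have $\int_\oc\Psi(z)w_t\le o(1)\|z\|_t^2$ for test functions with $\|z\|_t\le M$.
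\end{lemma}

\begin{proof}
Since $\Psi(\lambda z)\le C_M\lambda^2\Psi(z)$ for $0\le\lambda\le M$, we may assume that $\|z\|_t=1$. Set $y=|z|^{q-2}e^{-qU}$. As $z^2=y^ne^{nqU}$, we have $\log(e+z^2)\le nqU+n\log(e+y)$. Jensen's inequality for the measure $\mathbf 1_\oc z^2w_t/A_0$ gives
\begin{equation}\label{jensen}
\int_\oc\Psi(z)w_t\le nqA_1+nA_0\log\Big(e+\frac{A_2}{A_0}\Big),\qquad A_2=\int_\oc|z|^qe^{-(q+1)U}.
\end{equation}
The right-hand side is nondecreasing in each of $A_0,A_1,A_2$.

In case (N), \eqref{lyap} and \eqref{AN} give $\|z\sqrt{w_t}\|^2_{H^1(\R^n)}\le Ct^{-1/\alpha}$. By the Sobolev inequality, $A_2\le\int|z\sqrt{w_t}|^q\le Ct^{-q/2\alpha}$. Then \eqref{AN} shows that the bound in \eqref{jensen} tends to $0$.

In case (C) we know that $A_0=o(1)$, so it suffices to show that $A_1=o(1)$ and $A_2=O(1)$. The field $\xi=(1-1/\gamma)_+x$ vanishes on $K$ and satisfies $\dv\xi\le n$. Convexity gives $\xi\cdot\nabla U\ge U$, and the growth condition gives $|\xi|^2\le C(1+tU)$. Hence
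\[
A_1\le\int_\oc(z^2\dv\xi+2z\,\xi\cdot\nabla z)w_t\le nA_0+C(A_0+tA_1)^{1/2},
\]
and so $A_1=o(1)$. Next, for integers $k\ge1$ and $t\le1$, we have $K\subset K_{kt}\subset B_{Ck}$ and $\|\nabla z\|_{L^2(K_{kt})}\le e^{k/2}$. By \eqref{sob} with $S=\om$,
\[
\|z\|_{L^q(K_{kt})}\le Ck^{n+1}e^{k/2}\le Ce^k .
\]
Therefore $A_2\le C\sum_{k\ge1}e^{qk}e^{-(q+1)(k-1)}\le C$.
\end{proof}

\subsection{Extremal and nearly extremal functions}
To treat nearly constant functions together with the others, we write $u=1+sg$. Set
\[
\Phi(u)=u^2\log u^2-u^2+1\ge0,\qquad\Phi_s(y)=\frac{\Phi(1+sy)}{2s^2}\quad(s>0),\qquad\Phi_0(y)=y^2 .
\]
For every probability measure $\mu$,
\begin{equation}\label{entphi}
\Ent_\mu(u^2)=\int\Phi(u)\dd\mu-\Phi\big(\|u\|_{L^2(\mu)}\big).
\end{equation}
Both $\Phi_s(y)$ and $\Phi_s'(y)$ are jointly continuous on $[0,\infty)\times\R$ and vanish at $y=0$. The function $\Phi_s'$ is locally absolutely continuous, with $\Phi_s''(y)=2+2\log|1+sy|$. Consequently, for $0\le s\le M$, $|v|\le M$ and $z\in\R$,
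\begin{equation}\label{taylor}
\Phi_s(v+z)\le\Phi_s(v)+\Phi_s'(v)z+C_M\Psi(z),\qquad|\Phi_s'(z)|\le C_M|z|\log(e+z^2).
\end{equation}
In particular, $0\le\Phi_s\le C_M\Psi$.

We call a pair $(s,g)\in[0,\infty)\times H^1(\om)$ \emph{admissible} if $1+sg\ge0$ and $\int_\om(2g+sg^2)=0$. For $s>0$, the last condition says that $\|1+sg\|_{L^2(\mu_0)}=1$. Define the deficit
\[
\mathcal D_s(v)=\int_\om\big(C_0|\nabla v|^2-\Phi_s(v)\big).
\]
If $(s,g)$ is admissible, $s\le M$ and $\|v-g\|_2\le1$, then
\begin{equation}\label{below}
\mathcal D_s(v)\ge-C_M\|v-g\|_2^2 .
\end{equation}
Indeed, let $s>0$ and $N=\|1+sv\|_{L^2(\mu_0)}$. The log-Sobolev inequality and \eqref{entphi} give $\mathcal D_s(v)\ge-|\om|\Phi_s\big(\frac{N-1}s\big)$, and $|N-1|\le s\|v-g\|_{L^2(\mu_0)}$. For $s=0$, use $\CP(\mu_0)\le C_0$ instead.

Admissible pairs also satisfy
\begin{equation}\label{L2}
\int_\om g^2\le2\CP(\mu_0)\int_\om|\nabla g|^2 .
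\end{equation}
This is clear for $s=0$. For $s>0$, the mean $\bar u$ of $u=1+sg$ lies in $[0,1]$, so
$\int(u-1)^2\dd\mu_0=2(1-\bar u)\le2(1-\bar u^2)=2\Var_{\mu_0}(u)$.

Let $\mathcal M$ be the set of admissible pairs with $\int_\om|\nabla g|^2=1$ and $\mathcal D_s(g)=0$. Its elements with $s>0$ correspond to the nonconstant extremal functions $u=1+sg$. Elements with $s=0$ exist exactly when $C_0=\CP(\mu_0)$, and they are then the normalized first eigenfunctions. Thus
\[
\JLS=\big\{J_{s,g}:(s,g)\in\mathcal M\big\},\qquad J_{s,g}=\big(\Phi_s(g)-C_0|\nabla g|^2\big)\big|_\po .
\]
The next lemma is a form of Rothaus's alternative \cite{Rot}.

\begin{lemma}\label{compact}
Let $(s_j,g_j)$ be admissible, with $\int_\om|\nabla g_j|^2\le1$ and $\liminf\int_\om\Phi_{s_j}(g_j)\ge C_0$. Then a subsequence converges in $\R\times H^1(\om)$ to an element of $\mathcal M$. The set $\mathcal M$ is nonempty and compact in $\R\times W^{1,\infty}(\om)$. Every $(s,g)\in\mathcal M$ satisfies $g\in\mathcal N$ and
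\begin{equation}\label{EL}
-2C_0\Delta g=\Phi_s'(g).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L2}, $(g_j)$ is bounded in $H^1(\om)$. Suppose that $s_j\to\infty$ along a subsequence. Then $y_j=g_j+1/s_j$ tends to $0$ in $L^2(\om)$, hence in $L^q(\om)$. So $\int_\om\Phi_{s_j}(g_j)=\frac{|\om|}2\Ent_{\mu_0}(y_j^2)\to0$, which is excluded.

We may therefore assume that $s_j\to s$, and that $g_j\to g$ weakly in $H^1$ and strongly in $L^q$. The pair $(s,g)$ is admissible, and by \eqref{below},
\[
C_0\le\lim\int_\om\Phi_{s_j}(g_j)=\int_\om\Phi_s(g)\le C_0\int_\om|\nabla g|^2\le C_0 .
\]
Hence $(s,g)\in\mathcal M$, and the convergence is strong in $H^1$. Applying this to a normalized nonnegative optimizing sequence for the log-Sobolev inequality shows that $\mathcal M\ne\emptyset$.

If $(s,g)\in\mathcal M$, then \eqref{below} shows that the derivative of $\mathcal D_s$ vanishes at $g$. This is \eqref{EL}. By \eqref{taylor}, the equation has the form $-\Delta g=Wg$ with $|W|\le C\log(e+g^2)$. By \eqref{moser}, $\|g\|_\infty$ is bounded uniformly on $\mathcal M$, and so is $\|\Delta g\|_\infty$. Along a sequence in $\mathcal M$ that converges in $\R\times H^1$, the Laplacians therefore converge in $L^{n+1}$. Proposition \ref{reg} gives convergence in $W^{1,\infty}$.
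\end{proof}

We do not know that the deficit controls the squared distance to $\mathcal M$. We show that it controls the squared distance to a function that is close to $\mathcal M$ in the Lipschitz norm, which is enough. Replacing a near-optimizer by the solution of a penalized problem is in the spirit of the selection principle of Cicalese and Leonardi \cite{CL}.

\begin{lemma}\label{select}
Let $(s_j,g_j)$ be admissible pairs that converge in $\R\times H^1(\om)$ to $(s,g)\in\mathcal M$. There are $c>0$ and functions $v_j\to g$ in $W^{1,\infty}(\om)$ such that, for large $j$,
\[
\mathcal D_{s_j}(g_j)\ge c\,\|g_j-v_j\|_{H^1(\om)}^2 .
\]
\end{lemma}

\begin{proof}
Fix $M\ge\max(\|g\|_\infty+2,\sup_js_j)$, and let $T(y)=\max(-M,\min(y,M))$. The functions $\beta_j=\Phi'_{s_j}\circ T$ are uniformly bounded, satisfy $\beta_j'\le C_1$, and converge uniformly to $\beta=\Phi_s'\circ T$. Let $\kappa>C_1$, to be fixed below. Let $v_j$ solve the Neumann problem
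\begin{equation}\label{prox}
-2C_0\Delta v_j+\kappa v_j-\beta_j(v_j)=\kappa T(g_j).
\end{equation}
This is the Euler-Lagrange equation of a strictly convex coercive functional on $H^1(\om)$, so $v_j$ exists.

By \eqref{EL}, $g$ solves the same equation with $\beta$ and $g$ in place of $\beta_j$ and $T(g_j)$. Subtracting and testing with $v_j-g$ gives
\[
2C_0\|\nabla(v_j-g)\|_2^2+(\kappa-C_1)\|v_j-g\|_2^2\le\big(\kappa\|g_j-g\|_2+\|\beta_j(g)-\beta(g)\|_2\big)\|v_j-g\|_2 .
\]
So $v_j\to g$ in $H^1$. The weak maximum principle gives $|v_j|\le M+\kappa^{-1}\sup|\beta_j|$. Hence $\Delta(v_j-g)$ is uniformly bounded and tends to $0$ in measure. By Proposition \ref{reg}, $v_j\to g$ in $W^{1,\infty}$. In particular, $|v_j|\le M-1$ for large $j$.

Let $z=g_j-v_j$, which tends to $0$ in $H^1$. The function $T(g_j)-v_j$ has the sign of $z$, and it equals $z$ where $|z|\le1$. Testing \eqref{prox} with $z$ thus gives
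\[
\int_\om\big(2C_0\nabla v_j\cdot\nabla z-\Phi'_{s_j}(v_j)z\big)=\kappa\int_\om(T(g_j)-v_j)z\ge\kappa\int_{|z|\le1}z^2 .
\]
We expand $\mathcal D_{s_j}(v_j+z)$ with \eqref{taylor}, and bound $\mathcal D_{s_j}(v_j)$ from below with \eqref{below}. This yields
\[
\mathcal D_{s_j}(g_j)\ge C_0\|\nabla z\|_2^2+\kappa\int_{|z|\le1}z^2-C_2\int_\om\Psi(z),
\]
where $C_2$ depends only on $M$ and $\om$. Choose $\kappa=C_1+2C_2+1$. We have $\Psi(z)\le2z^2$ for $|z|\le1$, and $z^2\le\Psi(z)\le C|z|^q$ for $|z|>1$. Therefore
\[
\mathcal D_{s_j}(g_j)\ge C_0\|\nabla z\|_2^2+\|z\|_2^2-C\|z\|_q^q .
\]
The last term is $o(\|z\|_{H^1}^2)$, by the Sobolev inequality.
\end{proof}

\subsection{The expansion of the log-Sobolev constant}\label{proofLS}

\begin{proof}[Proof of Theorem \ref{thmLS}]
By Lemma \ref{compact}, $\JLS$ is nonempty and compact in $L^\infty(\po)$. Let $\Lambda_t=\max_{J\in\JLS}\int J\dd\sigma_t$, so that $\Lambda_t=O(m_t)$.

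Steps 1 to 3 prove the upper bound, by contradiction. Suppose that for some $\delta>0$ and along a sequence $t\to0$ there are test functions $u_t$ with
\begin{equation}\label{contra}
Z_t\Ent_{\mu_t}(u_t^2)>2(C_0+\Lambda_t+\delta m_t)\,s_t^2,\qquad s_t^2:=\int|\nabla u_t|^2w_t .
\end{equation}
Replacing $u_t$ by $|u_t|$ plus a small constant and rescaling, we may assume that $u_t>0$ and $\int u_t^2\dd\mu_0=1$. Note that $s_t>0$, and write $u_t=1+s_tg_t$. Then $(s_t,g_t|_\om)$ is admissible and $\int|\nabla g_t|^2w_t=1$. By \eqref{L2}, $\|g_t\|_t\le C$. By \eqref{entphi},
\begin{equation}\label{contra2}
\int\Phi_{s_t}(g_t)w_t>C_0+\Lambda_t+\delta m_t .
\end{equation}

\noindent\textbf{Step 1.} \textit{Convergence on $\om$.}
Suppose that $s_t\to\infty$ along a subsequence. Then $y_t=u_t/s_t$ satisfies $\|y_t\|_t\le C$, and it tends to $0$ in $L^2(\om)$, hence in $L^q(\om)$. By Lemma \ref{logtail}, $\int\Psi(y_t)w_t\to0$. This implies $\Ent_{\mu_t}(y_t^2)\to0$, which contradicts \eqref{contra}.

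So $s_t$ is bounded, and Lemma \ref{logtail} gives $\int_\oc\Phi_{s_t}(g_t)w_t\to0$. By \eqref{contra2} and Lemma \ref{compact}, we may assume that $(s_t,g_t|_\om)$ converges in $\R\times H^1(\om)$ to some $(s,g)\in\mathcal M$.

\medskip\noindent\textbf{Step 2.} \textit{Splitting off a regular part.}
Let $v_t$ be given by Lemma \ref{select}, and let $\bar g$ be the extension of $g$ from Proposition \ref{layer}(iii). Since $\om$ is a Lipschitz domain, $v_t-g$ has an extension to $\R^n$ whose $W^{1,\infty}$ norm tends to $0$. Adding $\bar g$, we get extensions $\bar v_t$ of $v_t$ with $\bar v_t\to\bar g$ in $W^{1,\infty}(\R^n)$. Set $z_t=g_t-\bar v_t$. Then $\|z_t\|_t\le C$ and
\begin{equation}\label{inside}
\int_\om\big(\Phi_{s_t}(g_t)-C_0|\nabla g_t|^2\big)\le-c\|z_t\|_{H^1(\om)}^2 .
\end{equation}

\noindent\textbf{Step 3.} \textit{Upper bound.}
The functions $\Phi_{s_t}(\bar v_t)$ converge uniformly to $\Phi_s(\bar g)$. By \eqref{taylor}, Proposition \ref{layer}(i) and (ii), and Lemma \ref{logtail},
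\begin{align*}
\int_\oc\Phi_{s_t}(g_t)w_t&\le\int_\oc\Phi_{s_t}(\bar v_t)w_t+C\sqrt{m_tA_0(z_t)}+C\int_\oc\Psi(z_t)w_t\\
&=\int\Phi_s(g)\dd\sigma_t+o(m_t+\|z_t\|_t^2).
\end{align*}
Since $\|\nabla\bar v_t-\nabla\bar g\|_\infty\to0$, Proposition \ref{layer}(iii) gives
\[
\int_\oc|\nabla g_t|^2w_t=\int|\nabla g|^2\dd\sigma_t+\int_\oc|\nabla z_t|^2w_t+o(m_t+\|z_t\|_t^2).
\]
Combining these two estimates with \eqref{inside}, we find
\[
\int\Phi_{s_t}(g_t)w_t-C_0=\int\big(\Phi_{s_t}(g_t)-C_0|\nabla g_t|^2\big)w_t\le\int J_{s,g}\dd\sigma_t+o(m_t)-(c-o(1))\|z_t\|_t^2 .
\]
The right-hand side is at most $\Lambda_t+o(m_t)$, which contradicts \eqref{contra2}. Hence $\CLS(\mu_t)\le C_0+\Lambda_t+o(m_t)$.

\medskip\noindent\textbf{Step 4.} \textit{Lower bound.}
Fix $(s,g)\in\mathcal M$. If $s>0$, take $u=1+s\bar g$. Then $\|u\|_{L^2(\mu_t)}=1+O(m_t)$, so the last term of \eqref{entphi} is $O(m_t^2)$. By Proposition \ref{layer},
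\[
\CLS(\mu_t)\ge\frac{C_0+\int\Phi_s(g)\dd\sigma_t+o(m_t)}{1+\int|\nabla g|^2\dd\sigma_t+o(m_t)}=C_0+\int J_{s,g}\dd\sigma_t+o(m_t).
\]
If $s=0$, the same bound follows from $\CLS(\mu_t)\ge\CP(\mu_t)$ and Theorem \ref{thmP}. Applying it to a finite $\eps$-net of $\JLS$ in $L^\infty(\po)$ gives $\CLS(\mu_t)\ge C_0+\Lambda_t-\eps m_t+o(m_t)$. Since $\eps>0$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Power laws and examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{cor}]
By the two theorems, it suffices to prove \eqref{TV}. This has been done in case (N). In case (C), let $\tau=t^{1/\alpha}$. The mass outside a fixed neighborhood $(1+\delta)K$ of $K$ is exponentially small. By \eqref{polar}, the remaining part of $\sigma_t/\tau$ has density
\[
(\theta\cdot\nu)\int_0^{\delta/\tau}(1+\tau\rho)^{n-1}e^{-V((1+\tau\rho)\theta)/t}\dd\rho .
\]
At a point $\theta$ where $\po$ is differentiable, $d((1+h)\theta)$ is at least $h\,\theta\cdot\nu$, and is equivalent to it as $h\to0^+$. So the integrand is bounded by $Ce^{-c\rho^\alpha}$. For almost every $\theta$ it tends to $e^{-(\rho\,\theta\cdot\nu)^\alpha/a(\theta)}$, read as $0$ if $a(\theta)=0$. Dominated convergence gives \eqref{TV}.

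For the last assertion, the P\L{} inequality implies $V\gtrsim d^2$ \cite{KNS}. Since $V$ and $\nabla V$ vanish on $\po$, Taylor's formula gives $V=(\frac12\partial_\nu^2V\circ p+o(1))d^2$ and $|\nabla V|\lesssim d$ near $\om$. It follows that $\partial^2_\nu V>0$, and that (N) holds with $\alpha=2$ and $a=2/\partial_\nu^2V$.
\end{proof}

\paragraph{The segment.}
On $\om=(0,\ell)$, both constants equal $\ell^2/\pi^2$ and the log-Sobolev inequality has no nonconstant extremal function; see \cite{Wei} and \cite[Section 2]{BN}. So $\JLS=\JP$ consists of the constant $2\ell/\pi^2$. The limit in \eqref{PLlimit} is then $\sqrt2\,\ell\,\pi^{-3/2}\big(V''(0^-)^{-1/2}+V''(\ell^+)^{-1/2}\big)$, in agreement with \cite{BN}.

\paragraph{Balls, cubes and simplices.}
Let $\om$ be convex, with $\theta\cdot\nu=\varrho$ constant almost everywhere on $\po$. This covers balls and polytopes circumscribed about $B(0,\varrho)$. For $V=\frac12d^2$, we claim that
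\begin{equation}\label{tangential}
\CLS(\mu_t)=\CLS(\mu_0)\Big(1+\frac{\sqrt{2\pi t}}\varrho\Big)+o(\sqrt t),\qquad
\CP(\mu_t)=\CP(\mu_0)\Big(1+\frac{\sqrt{2\pi t}}\varrho\Big)+o(\sqrt t).
\end{equation}
We use a Pohozaev identity. Let $(s,g)\in\mathcal M$ and $J=\Phi_s(g)-C_0|\nabla g|^2$ on $\om$, so that $\int_\om J=0$. The field $Jx+2C_0(x\cdot\nabla g)\nabla g$ is in $W^{1,1}(\om)$ by Proposition \ref{reg}. By \eqref{EL}, its divergence is $nJ+2C_0|\nabla g|^2$. Hence $\int_\po J\,(\theta\cdot\nu)\dd\theta=2C_0$. The same computation applies to $\JP$, with $\CP(\mu_0)$ in place of $C_0$. Corollary \ref{cor} with $\alpha=a=2$ now gives \eqref{tangential}.

\paragraph{The two coefficients can differ.}
Consider the equilateral triangle of side $1$, with the origin at a vertex for the moment. One of its first Neumann eigenfunctions is $g=\sum_{i=1}^3\cos(\xi_i\cdot x)$, where the $\xi_i$ are parallel to the sides, have length $4\pi/3$, and sum to zero \cite{McC}. This function is invariant under the reflections in the sides, so its moments can be computed as averages over the plane. This gives $\int g^3\dd\mu_0=\frac32$. As $s\to0$,
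\[
\Ent_{\mu_0}\big((1+sg)^2\big)=2s^2\int g^2\dd\mu_0+\frac23s^3\int g^3\dd\mu_0+O(s^4),
\]
so $\CLS(\mu_0)>\CP(\mu_0)$; this third-moment test goes back to Rothaus \cite{Rot}. By \eqref{tangential}, the coefficient of $\sqrt t$ is strictly larger for $\CLS$ than for $\CP$.

\paragraph{Both coefficients can be negative.}
Let $\om=(-1,1)\times(-\frac12,\frac12)$. On $Q=[-\frac54,\frac54]^2$, consider the convex function
\[
V(x,y)=\frac{(|y|-\frac12)_+^2}{2-x^2}+(|x|-1)_+ .
\]
Extend it to a convex Lipschitz function on $\R^2$ and add $\dist(\cdot,Q)^2$. Corollary \ref{cor} applies with $\alpha=2$, with $a=2-x^2$ on the horizontal sides and $a=0$ on the vertical ones. By tensorization,
\[
\Ent_{\mu_0}(u^2)\le\frac2{\pi^2}\int\big(4(\partial_xu)^2+(\partial_yu)^2\big)\dd\mu_0 .
\]
So $\CLS(\mu_0)=\CP(\mu_0)=4/\pi^2$. An extremal function for the log-Sobolev inequality can only depend on $x$, and is therefore constant, by the case of the segment. The first eigenspace is spanned by $\sin(\pi x/2)$, so $\JLS=\JP$ consists of a single positive multiple of $-\cos\pi x$. Since $\sqrt{2-x^2}$ decreases on $[0,1]$, we have $\int_{-1}^1\cos(\pi x)\sqrt{2-x^2}\dd x>0$. Thus both $\CLS(\mu_t)$ and $\CP(\mu_t)$ equal $4/\pi^2-c\sqrt t+o(\sqrt t)$, with the same $c>0$.

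\end{document}
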